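# Localization beyond exchangeability: the smallest bandwidth for distribution-free local coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how local a distribution-free prediction guarantee can be. Given a kernel localizer with bandwidth $h$ in dimension $d$, we ask for a single band with two properties. It should have finite-sample coverage over every set of localization centers of probability at least $\delta$, and it should be asymptotically as short as the conditional oracle. If coverage must hold under exchangeability, such a band exists if and only if $nh^d\to\infty$. For i.i.d. data, it exists if and only if $nh^d\log n$ stays bounded away from zero. If oracle length is required only for square-integrable feature densities, the exact condition becomes $n^2h^d\to\infty$, whereas restricting to $L^p$ densities with $p<2$ gains nothing. No smoothness is assumed, and coverage holds for all distributions in each case. Independence therefore permits local coverage at oracle length in neighborhoods that typically contain no training sample, which exchangeability cannot provide.

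## 1 Introduction

Suppose that we observe regression data $Z_i=(X_i,Y_i)\in[0,1]^d\times[0,1]$ for $i\le n$, together with the feature of a further sample $Z_{n+1}$. For a miscoverage level $\alpha\in(0,1)$, conformal prediction [21] gives a band $\widehat C$ with

$$\mathbb P\{Y_{n+1}\in\widehat C(X_{n+1})\}\ge1-\alpha\tag{1}$$

whenever the samples are exchangeable. For continuous features, no informative band has the same distribution-free guarantee conditionally on $X_{n+1}$ [13, 19]. Guan [6] proposed to work between these extremes by means of a localizer, related a shrinking bandwidth to asymptotic conditional coverage, and left efficiency open. We study the question behind that proposal: how far can the bandwidth shrink before the impossibility result takes over?

Let $K$ be any probability density on $\mathbb R^d$, and let $H_h(x,z)=h^{-d}K((z-x)/h)$ be the localizer. Draw $\xi\sim K$ independently of the data and put $\widetilde X=X_{n+1}+h\xi$. Given $\widetilde X=z$, the test feature has law proportional to $H_h(x,z)P_X(dx)$. Coverage conditional on $\widetilde X=z$ is thus the kernel-weighted local coverage at the center $z$, as in [16]. For a fixed $\delta\in(0,1)$, we require

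$$\mathbb P\{Y_{n+1}\in\widehat C(X_{n+1})\mid\widetilde X\in A\}\ge1-\alpha\quad\text{whenever }\mathbb P\{\widetilde X\in A\}\ge\delta.\tag{2}$$

This implies (1). It also implies that the centers with local coverage below $1-\alpha$ have probability less than $\delta$. At $h=0$ it is approximate conditional coverage, which has only trivial solutions [1].

A possibly randomized procedure is *valid under exchangeability* if (2) holds for every exchangeable law. It is *valid for i.i.d. data* if (2) holds for every law $P^{n+1}$.

Let $\mathcal P$ contain all $P$ for which $Y$ has a conditional density $f(y|x)$. The law $P_X$ is arbitrary and $f$ need only be measurable. Let $\mathcal P_p\subset\mathcal P$ contain those $P$ for which $P_X$ has a density in $L^p$. Writing $|\cdot|$ for Lebesgue measure, the shortest band with conditional coverage $1-a$ has expected length

$$L_a(P)=\mathbb E\Big[\min\Big\{|C|:\int_Cf(y|X)\,dy\ge1-a\Big\}\Big].$$

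A sequence of procedures is *efficient at $P$* if $\limsup_n\mathbb E|\widehat C(X_{n+1})|\le L_\alpha(P)$ under i.i.d. sampling from $P$.

We find exactly when validity and efficiency are compatible. In terms of the number $h^{-d}$ of neighborhoods, the answer is as follows.

| Valid for all | Efficient on | Possible if and only if |
|---|---|---|
| exchangeable laws | $\mathcal P$, or any $\mathcal P_p$ | $h^{-d}=o(n)$ |
| i.i.d. laws | $\mathcal P$, or $\mathcal P_p$ with $1\le p<2$ | $h^{-d}=O(n\log n)$ |
| i.i.d. laws | $\mathcal P_p$ with $2\le p\le\infty$ | $h^{-d}=o(n^2)$ |

For example, take uniform features on $[0,1]$, a distance-based localizer and $h=n^{-3/2}$. With probability tending to one, no training sample lies within distance $h$ of the test point. Every band that is valid under exchangeability is then no better than a trivial construction. For i.i.d. data, we obtain (2) for every $n$, with oracle length in the limit.

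Section 2 discusses related work. Section 3 states the main theorem and constructs the band, and Section 4 explains the lower bounds. Section 5 studies the length below the thresholds and classes of large VC dimension. All proofs are in the Appendix.

## 2 Related work

Vovk [19] and Lei and Wasserman [13] calibrate separately in the cells of a partition. Guan [6] weights the samples around the test point and adjusts the nominal level. Hore and Barber [8] obtain coverage conditional on $\widetilde X$ with a band that depends on $\widetilde X$. Conrad et al. [4] give finite-sample efficiency bounds for that method, with a calibration error of order $(nh^d)^{-1/2}$. Gibbs, Cherian and Candès [5] treat classes of covariate shifts. The efficiency results we know for localized methods all need a diverging number of samples per neighborhood. The positive half of the first row of our table is essentially the partition method.

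For marginal coverage, every procedure that is valid under exchangeability is a conformal procedure [17, 21], and assuming independence is known to add little [14, 20]. Our table shows that local coverage behaves differently. Barber et al. [1] prove that group-conditional coverage under exchangeability is trivial once the class of groups shatters almost every set of $2n+2$ points. We show that exchangeability is essential to that theorem, and that the corresponding order for i.i.d. data is $n^2$.

The closest precedent for the order $n^2$ is due to Lee and Barber [12]. They show that confidence intervals for a regression function can shrink when the effective support of a discrete feature is much smaller than $n^2$, and they suggest a similar effect for binned calibration. Our first statistic is a collision statistic of the kind used there and in [3, 9, 11].

The order $n\log n$ is familiar from estimating properties of discrete distributions [15, 18, 22] and from tolerant testing [2]. Our second statistic is in the spirit of the smoothed Good–Toulmin estimators of [15], and one of our lower bounds adapts the moment matching of [2, 22]. Three further ingredients give the exact characterization: a confidence bound that works at every constant multiple of $n\log n$, a weighted moment construction that locates the jump at $p=2$, and a passage to a single distribution that does not change with $n$.

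## 3 Local coverage with a kernel localizer

**Theorem 3.1.** *Fix $\alpha,\delta\in(0,1)$, a dimension $d$, a kernel $K$ and bandwidths $h=h_n>0$. Let $\mathcal Q$ be $\mathcal P$ or one of the classes $\mathcal P_p$, $1\le p\le\infty$. There is a sequence of procedures that is valid for every $n$ and efficient at every $P\in\mathcal Q$ if and only if:*

*(a) $nh^d\to\infty$, when validity is under exchangeability;*

*(b) $\liminf_n nh^d\log n>0$, when validity is for i.i.d. data and $\mathcal Q$ is $\mathcal P$ or $\mathcal P_p$ with $p<2$;*

*(c) $n^2h^d\to\infty$, when validity is for i.i.d. data and $\mathcal Q=\mathcal P_p$ with $p\ge2$.*

*The conditions remain necessary if the band may depend on $\widetilde X$.*

An empty neighborhood cannot be calibrated. However, under independent sampling, the few neighborhoods that contain several samples carry information about the others. If many neighborhoods are badly covered, then coverage errors at nearby samples are correlated. We therefore fit a band at a coarse scale and use nearby samples to bound its error at the fine scale.

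Fix a band $C$, a number $a\in[0,1]$ and a partition of the feature space into cells $I_1,\dots,I_M$. Define

$$w(x,y)=\mathbb 1\{y\notin C(x)\}-a,\qquad u(x)=\mathbb E[w(Z)\mid X=x],$$

$$p_j=P_X(I_j),\qquad d_j=\mathbb E[w(Z)\mathbb 1\{X\in I_j\}],\qquad D=\sum_j|d_j|.$$

Let $\omega(\varepsilon)=\sup_{\|v\|_2\le\varepsilon}\frac12\int|K(z-v)-K(z)|\,dz$. Translation is continuous in $L^1$, so $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

**Lemma 3.2.** *If all cells have diameter at most $\varepsilon h$ and $\mathbb P\{\widetilde X\in A\}\ge\delta$, then*

$$\mathbb P\{Y_{n+1}\notin C(X_{n+1})\mid\widetilde X\in A\}\le a+\frac{D+\omega(\varepsilon)}\delta.$$

We thus need an upper confidence bound for $D$ when $M$ is much larger than $n$. Let $n\ge2$ and $m=n/4$, and take $N\sim\mathrm{Poisson}(m)$ independent samples from $P$. Let $N_j$ be the number in cell $j$. Let $S_j$ be the sum of $w(Z_i)w(Z_{i'})$ over ordered pairs $i\ne i'$ in that cell. Put

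$$T=\sum_jS_j,\qquad T_0=\sum_jN_j(N_j-1),$$

$$F=\frac1m\sum_{j:N_j\ge2}\frac{1-t(N_j-1)}{N_j-1}\,S_j,\qquad t(k)=\frac{(-\log n)^k\,k!}{(2k+1)!}.$$

For $\gamma\in(0,1)$, let $J=\sqrt{2T_0}+7/\gamma$ and

$$B_1=7\Big(1+\frac M{m\log n}\Big)\Big(F+\frac{10}{n^{1/6}\sqrt\gamma}\Big),\qquad B_2=\frac M{m^2}\Big(2T+\frac{7J}\gamma\Big).$$

**Proposition 3.3.**

*(a) For every $P$, with probability at least $1-3\gamma$,*

$$D^2\le\min(B_1,B_2)\qquad\text{and}\qquad m\Big(\sum_jp_j^2\Big)^{1/2}\le J.$$

*(b) For every $P$,*

$$\mathbb E|B_1|\le14\Big(1+\frac M{m\log n}\Big)\Big(\mathbb E\,u(X)^2+\frac{10}{n^{1/6}\sqrt\gamma}\Big).$$

*(c) If each cell has volume $1/M$ and $P_X$ has a density $\pi\in L^2$, then*

$$\mathbb E|B_2|\le4\int\pi^2u^2+\frac{16\|\pi\|_2\sqrt M}{m\gamma}+\frac{49M}{m^2\gamma^2}.$$

The statistic $T$ detects errors at the finest scale, but a few heavy cells can dominate it. The alternating weights in $F$ limit the expected contribution of each cell to twice its probability. At the same time, they amplify the contribution of light cells by a factor of order $\log n$.

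We next need bands to which these bounds can be applied.

**Lemma 3.4.** *There is a score $V$, fitted on the first $\lfloor n/2\rfloor$ samples, with the following property. Let $C_a(x)=\{y:V(x,y)\le1-a\}$, and let $u_a$ be the function $u$ for the pair $(C_a,a)$. For every $P\in\mathcal P$, the function $a\mapsto L_a(P)$ is continuous on $(0,1)$, and*

$$\mathbb E\sup_{0<a<1}|u_a(X)|\to0,\qquad\limsup_n\mathbb E|C_a(X)|\le L_a(P)\quad(0<a<1).\tag{3}$$

The proof uses a histogram. Any other score preserves validity, and it preserves efficiency at each $P$ for which (3) holds.

For $k\ge1$, put $\eta_k=\alpha/(4k)$ and $a_k=\alpha-3\eta_k$. Fix $\varepsilon_k>0$ with $\omega(\varepsilon_k)\le\delta\eta_k$.

> **Algorithm 1: Local coverage for i.i.d. data**
>
> **Input:** The data, the levels $\alpha,\delta$, and the localizer $H_h$.
>
> 1. Fit $V$ on the first $\lfloor n/2\rfloor$ samples. Set $\gamma_*=\min(n,n^2h^d)^{-1/4}$.
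> 2. Draw $N\sim\mathrm{Poisson}(n/4)$ and take $N$ of the remaining samples. If there are too few, return $[0,1]$.
> 3. For each $k$ with $\eta_k\ge\gamma_*$, divide $[0,1]^d$ into $M_k=\lceil\sqrt d/(\varepsilon_kh)\rceil^d$ equal cubes. Compute $B_1,B_2$ for $(C_{a_k},a_k)$ with $\gamma=2^{-k}\gamma_*/3$. Accept $k$ if $\min(B_1,B_2)\le(\delta\eta_k)^2$.
>
> **Output:** $C_{a_k}$ for the largest accepted $k$, or $[0,1]$ if none is accepted.

**Theorem 3.5.** *Algorithm 1 is valid for i.i.d. data for every $n$ and $h$. With probability at least $1-\gamma_*$, the realized band also satisfies (2) conditionally on the training data and $N$, for all $A$ simultaneously.*

*The algorithm is efficient on $\mathcal P$ if $\liminf_n nh^d\log n>0$, and on $\mathcal P_2$ if $n^2h^d\to\infty$. In both cases, the coverage of the realized band conditional on $X_{n+1}$ tends to $1-\alpha$ in probability.*

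One algorithm therefore attains both i.i.d. thresholds without knowing which class contains $P$.

### 3.1 Choice of H

The thresholds do not depend on the kernel. In particular, they apply to the distance-based and Gaussian localizers of [6]. The algorithm uses $K$ only through an upper bound on $\omega$. Its output is therefore valid simultaneously for all kernels obeying that bound and all bandwidths $h'\ge h$. The bandwidth specifies the resolution of the guarantee, and the score can be fitted at a much coarser scale.

## 4 An example showing that the thresholds are sharp

**Example 4.1.** Under $P_0$, let $X$ be uniform and let $Y$ be independent of $X$ with density $q(y)=2(1-y)$. The oracle interval is $[0,y_*]$, where $y_*=1-\sqrt\alpha$. Write $b(y)=\mathbb 1\{y>y_*\}$. For an integrable function $R\ge0$, let $P_R$ be the distribution proportional to $(1+R)P_0$.

For a given procedure and a joint law of the $n+1$ samples, define

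$$e=\mathbb P\big\{\mathbb 1\{Y_{n+1}\notin\widehat C(X_{n+1})\}\ne b(Y_{n+1})\big\},$$

$$\Gamma=\mathbb E\big|\mathbb E[b(Y_{n+1})-\alpha\mid\widetilde X]\big|,\qquad\beta=|\mathbb E\,b(Y_{n+1})-\alpha|.$$

Thus $e$ measures disagreement with $[0,y_*]$, while $\Gamma$ and $\beta$ measure the local and marginal coverage errors of that interval. We write $e_n(P)$ for $e$ under $P^{n+1}$.

**Lemma 4.2.** *Under any law for which (2) holds, $e\ge(1-\delta)\Gamma/2-\beta$.*

**Lemma 4.3.** *There is a function $g$, depending only on $\alpha$, with $g(\rho)\to0$ as $\rho\to0$ and the following property. If $\|R\|_{L^1(P_0)}\le\rho$, and a sequence of procedures satisfies (1) and is efficient at $P_R$, then $\limsup_ne_n(P_R)\le g(\rho)$. In particular, for $R=0$ we have $e_n(P_0)\to0$.*

Efficiency forces agreement with $[0,y_*]$, and validity forbids agreement under any law with large $\Gamma$ and small $\beta$. Each lower bound constructs such a law that the procedure cannot recognize.

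- Under exchangeability, a random ordering of a sample from $P_0$ is itself an admissible law.
- At $h^{-d}\asymp n^2$, we perturb the tail probability independently in each neighborhood.
- Beyond $n\log n$, we conceal such a perturbation by adding a small amount of mass concentrated in a few neighborhoods. This mass can be made small in $L^p$ for every $p<2$.

## 5 Extensions

### 5.1 Length below the thresholds

Let $L_a^{\rm marg}(P)$ be the smallest expected length of a randomized band with marginal miscoverage at most $a$ under a known $P$. There is a trivial way to obtain (2). Take $s\in[0,\alpha]$ and a band with marginal miscoverage $s\delta$. Report it with probability $(1-\alpha)/(1-s)$, and otherwise report the empty set. As in [1], the best length obtainable this way is

$$L^{\rm triv}(P)=\inf_{0\le s\le\alpha}\frac{1-\alpha}{1-s}\,L^{\rm marg}_{s\delta}(P).$$

**Theorem 5.1.** *Suppose that the procedures are valid under exchangeability and $nh^d\to0$, or that they are valid for i.i.d. data and $n^2h^d\to0$. Then*

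$$\liminf_n\mathbb E|\widehat C(X_{n+1})|\ge L^{\rm triv}(P)\qquad\text{for every }P\in\mathcal P_1.$$

In Example 4.1, $L_a^{\rm marg}(P_0)=1-\sqrt a$. With $\alpha=\delta=0.1$, the oracle length is about $0.684$ and $L^{\rm triv}(P_0)$ is about $0.877$. Ignoring the data and reporting $[0,1]$ with probability $0.9$ gives length $0.9$. Throughout the range $n\ll h^{-d}\ll n^2$, Algorithm 1 attains the first value in the limit, while validity under exchangeability forces at least the second.

### 5.2 Classes of groups with large VC dimension

Now replace (2) by coverage conditional on $X_{n+1}\in G$, for every $G$ in a class $\mathcal G_n$ with $P_X(G)\ge\delta$. Following [1], let $\mathrm{VC}_{\rm a.e.}(\mathcal G_n)$ be the largest $v$ such that almost every $v$-tuple of features is shattered. Under exchangeability, $\mathrm{VC}_{\rm a.e.}\ge2n+2$ forces the trivial length [1].

**Theorem 5.2.** *Consider validity for i.i.d. data.*

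*(a) If $\mathrm{VC}_{\rm a.e.}(\mathcal G_n)/n^2\to\infty$, the conclusion of Theorem 5.1 holds for every valid sequence of procedures.*

*(b) Let $d=1$ and let $\mathcal G_n$ consist of all unions of at most $v_n\ge1$ intervals, so that $\mathrm{VC}_{\rm a.e.}(\mathcal G_n)=2v_n$. If $v_n=o(n^2)$, there are procedures that are valid for every $n$ and efficient on $\mathcal P_2$.*

## 6 Discussion

The usual requirement of many samples per neighborhood is the exact limit of guarantees based on exchangeability. Independent sampling allows finer localization, by a logarithmic factor for arbitrary features and by a factor of almost $n$ for square-integrable feature densities.

Our coverage statements are finite-sample, but efficiency is asymptotic and pointwise in $P$. The constants in Algorithm 1 were chosen to simplify the proofs, and we make no claim about its performance at moderate sample sizes. We have also kept $d$ and $\delta>0$ fixed, so a small set of centers may be undercovered. Sharper confidence bounds, and thresholds for nearest-neighbor localizers, are natural next problems.

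## Appendix A: Proofs

Sections A.1–A.4 prove sufficiency in Theorem 3.1. Sections A.5–A.8 prove necessity, and they do not use independence of the band from $\xi$. Section A.9 proves the extensions.

### A.1 Proofs of Lemmas 3.2 and 3.4

*Proof of Lemma 3.2.* The function $g_A(x)=\mathbb P\{x+h\xi\in A\}$ takes values in $[0,1]$ and oscillates by at most $\omega(\varepsilon)$ on each cell. Since $|w|\le1$,

$$\mathbb E[w(Z)g_A(X)]\le\sum_jd_j\inf_{I_j}g_A+\omega(\varepsilon)\le D+\omega(\varepsilon).$$

Divide by $\mathbb E\,g_A(X)\ge\delta$. ∎

*Proof of Lemma 3.4.* We use the standard conditional histogram (see [7]). Divide $[0,1]^{d+1}$ into $\ell_n$ equal dyadic cubes, with $\ell_n\to\infty$ and $\ell_n=o(n)$. Let $\hat f(\cdot|x)$ be the histogram of the responses in the column containing $x$, or the uniform density if that column is empty.

Let $f_n$ be its population version. It is the conditional expectation of $f$ given the cubes under $P_X\otimes\mathrm{Leb}$. Hence $f_n\to f$ in $L^1(P_X\otimes\mathrm{Leb})$ by martingale convergence. Comparing the two histograms column by column gives

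$$\|\hat f-f_n\|_{L^1(P_X\otimes\mathrm{Leb})}\le2\sum_{\text{cubes }Q}|\widehat P(Q)-P(Q)|.$$

The right side has mean $O(\sqrt{\ell_n/n})$. Thus $\mathrm{err}(x)=\int|\hat f(y|x)-f(y|x)|\,dy$ satisfies $\mathbb E\,\mathrm{err}(X)\to0$.

Order the responses by decreasing $\hat f(y|x)$, breaking ties from left to right. Let $V(x,y)$ be the $\hat f$-mass preceding $y$. Then $C_a(x)$ is a shortest set of $\hat f$-mass $1-a$, and $|u_a(x)|\le\mathrm{err}(x)$. For $a'<a$, a set of $f$-mass $1-a'$ has $\hat f$-mass at least $1-a$ whenever $\mathrm{err}(x)\le a-a'$. Therefore

$$\mathbb E|C_a(X)|\le L_{a'}(P)+\mathbb P\{\mathrm{err}(X)>a-a'\}.$$

For each $x$, the largest mass of a set of given length is continuous in that length and strictly increasing until it reaches one. Its inverse is continuous on $(0,1)$. Dominated convergence gives continuity of $L_a(P)$, and letting $a'\uparrow a$ proves (3). ∎

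### A.2 Proof of Proposition 3.3

The samples form a Poisson process $\Xi$ with intensity $\nu=mP$. We use three standard facts [10], in which sums run over ordered pairs of distinct points of the process.

- The Mecke formula: for bounded $\phi$,
$$\mathbb E\sum\phi(z,z',\Xi-\delta_z-\delta_{z'})=\iint\mathbb E\,\phi(z,z',\Xi)\,d\nu\,d\nu.$$
- For bounded symmetric $\phi$,
$$\operatorname{Var}\sum\phi(z,z')=2\iint\phi^2\,d\nu\,d\nu+4\int\Big(\int\phi\,d\nu\Big)^2d\nu.$$
- The Poincaré inequality: for square-integrable $G$,
$$\operatorname{Var}G(\Xi)\le\int\mathbb E\big(G(\Xi+\delta_z)-G(\Xi)\big)^2\,\nu(dz).$$

**The bound $B_2$.** Put $\theta=m^2\sum_jd_j^2$ and $\mu=m^2\sum_jp_j^2$. Then $\mathbb ET=\theta$ and

$$\operatorname{Var}T\le2\mu+4m^3\sum_jd_j^2p_j\le2\mu+4\theta\sqrt\mu.$$

By Chebyshev's inequality, with probability at least $1-\gamma$,

$$\theta\le T+\sqrt{2\mu/\gamma}+2\sqrt{\theta\sqrt\mu/\gamma}\le T+\sqrt{2\mu/\gamma}+\frac\theta2+\frac{2\sqrt\mu}\gamma.$$

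Hence $\theta\le2T+7\sqrt\mu/\gamma$. The same argument with $w\equiv1$ gives $\mu\le2T_0+7\sqrt\mu/\gamma$ with probability at least $1-\gamma$, and this implies $\sqrt\mu\le J$. On both events, $D^2\le M\theta/m^2\le B_2$.

The variance bound also gives $\mathbb E|T|\le2\theta+3\sqrt\mu$, and Jensen's inequality gives $\mathbb EJ\le\sqrt{2\mu}+7/\gamma$. Under the hypotheses of (c), the Cauchy–Schwarz inequality in each cell gives

$$M\sum_jd_j^2\le\int\pi^2u^2,\qquad M\sum_jp_j^2\le\|\pi\|_2^2.$$

Substituting these into the definition of $B_2$ proves (c).

**The mean of $F$.** Write $r=\log n$. For $N'\sim\mathrm{Poisson}(\lambda)$,

$$\psi(\lambda):=\mathbb E\,t(N')=e^{-\lambda}\sum_{k\ge0}\frac{(-r\lambda)^k}{(2k+1)!}=e^{-\lambda}\,\frac{\sin\sqrt{r\lambda}}{\sqrt{r\lambda}}.$$

Since $t(0)=1$,

$$\mathbb E\,\frac{1-t(N'+1)}{N'+1}=\frac{1-\psi(\lambda)}\lambda.$$

The Mecke formula now yields

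$$\mathbb EF=\sum_{j:p_j>0}\frac{d_j^2}{p_j}\big(1-\psi(mp_j)\big).$$

We have $\sin x/x\le1-x^2/7$ for $0<x\le1$, and $\sin x/x\le\sin1<6/7$ for $x\ge1$. It follows that

$$\tfrac17\min(1,r\lambda)\le1-\psi(\lambda)\le2.$$

By the Jensen and Cauchy–Schwarz inequalities,

$$2\,\mathbb E\,u(X)^2\ \ge\ \mathbb EF\ \ge\ \frac17\sum_j\frac{d_j^2}{p_j+1/(rm)}\ \ge\ \frac{D^2}{7\,(1+M/(rm))}.\tag{4}$$

**The variance of $F$.** Adding a point changes only one cell. If $N_j\ge2$, adding a point with value $w$ changes $S_j/(N_j-1)$ by

$$\frac{2w\sum_{i:X_i\in I_j}w(Z_i)}{N_j}-\frac{S_j}{N_j(N_j-1)},$$

which is at most $3$ in absolute value. The same bound holds for $N_j<2$, where the term is defined to be zero.

For the part involving $t$, induction gives $\binom{2k+1}k\ge3^k$. With $k=N_j-1$,

$$\Big|\frac{t(k)S_j}k\Big|\le(k+1)|t(k)|=\frac{r^k}{k!\binom{2k+1}k}\le\frac{(r/3)^k}{k!}\le n^{1/3}.$$

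Thus adding a point changes $F$ by at most $(3+2n^{1/3})/m\le5n^{1/3}/m$. The Poincaré inequality gives $\operatorname{Var}F\le100\,n^{-1/3}$.

Together with (4), this proves (b). It also shows, by Chebyshev's inequality, that $D^2\le B_1$ with probability at least $1-\gamma$. A union bound completes (a). ∎

### A.3 Proof of Theorem 3.5

Condition on the first half of the data. We may analyze Step 3 with an unlimited supply of samples, because returning $[0,1]$ cannot reduce coverage. If no $k$ is examined, validity is immediate.

Otherwise, Proposition 3.3(a) shows that all the confidence bounds are correct with probability at least $1-\gamma_*$. On this event, Lemma 3.2 bounds the conditional miscoverage of every accepted band by

$$a_k+2\eta_k=\alpha-\eta_k\le\alpha-\gamma_*.$$

This proves the statement about the realized band. The band is independent of $(Z_{n+1},\xi)$, so adding the failure probability $\gamma_*$ proves (2).

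For efficiency, fix $k$. Either bandwidth condition implies $\gamma_*\to0$, so $k$ is eventually examined. Step 2 succeeds with probability tending to one, and $M_k=O(1+h^{-d})$.

If $\liminf nh^d\log n>0$, then $M_k/(m\log n)$ is bounded. Also $n^{-1/6}\gamma_*^{-1/2}\le n^{-1/24}$. Proposition 3.3(b) and (3) give $\mathbb E|B_1|\to0$.

If $n^2h^d\to\infty$ and $\pi\in L^2$, then $M_k/(m\gamma_*)^2=O(\gamma_*^2)\to0$. For every $c>0$,

$$\mathbb E\int\pi^2u_{a_k}^2\le c\,\mathbb E\,u_{a_k}(X)^2+\int_{\{\pi>c\}}\pi^2.$$

Letting $n$ and then $c$ tend to infinity shows that the left side tends to zero. Proposition 3.3(c) gives $\mathbb E|B_2|\to0$.

In either case, $k$ is accepted with probability tending to one. The bands are nested, so $\limsup_n\mathbb E|\widehat C(X_{n+1})|\le L_{a_k}(P)$. Letting $k\to\infty$ proves efficiency. The selected level tends to $\alpha$ in probability, and the first part of (3) gives the conditional coverage statement. ∎

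### A.4 Sufficiency in Theorem 3.1(a)

Since $nh^d\to\infty$, we can choose $\varepsilon_n\to0$ and a partition into $M=o(n)$ cubes of diameter at most $\varepsilon_nh$. Put $\alpha_n=\alpha\delta/(\delta+\omega(\varepsilon_n))$. In each cell, apply split conformal prediction at miscoverage level $\alpha_n$, with the score of Lemma 3.4 and the second half of the data.

Under exchangeability, the miscoverage conditional on each cell is at most $\alpha_n$ [19]. If $\mathbb P\{\widetilde X\in A\}\ge\delta$, then

$$\mathbb P\{Y_{n+1}\notin\widehat C(X_{n+1}),\ \widetilde X\in A\}\le\alpha_n\sum_jp_j\sup_{I_j}g_A\le\alpha_n\big(\mathbb P\{\widetilde X\in A\}+\omega(\varepsilon_n)\big)\le\alpha\,\mathbb P\{\widetilde X\in A\}.$$

Now sample i.i.d. from $P\in\mathcal P$, fix $a<\alpha$, and let $j$ be the test cell. Since $\mathbb P\{np_j\le c\}\le cM/n$, we have $np_j\to\infty$ in probability. By (3), the miscoverage of $C_a$ in this cell tends to $a$ in probability.

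Let $n_j$ be the number of calibration samples in the cell. By the law of large numbers, with probability tending to one, at most $\alpha_n(n_j+1)-1$ of them lie outside $C_a$. On that event, $\widehat C(X_{n+1})\subseteq C_a(X_{n+1})$. Apply (3) and let $a\uparrow\alpha$. ∎

### A.5 Proofs of Lemmas 4.2 and 4.3

*Proof of Lemma 4.2.* Let $U=\mathbb P\{Y_{n+1}\notin\widehat C(X_{n+1})\mid\widetilde X\}-\alpha$ and $s=\mathbb P\{U>0\}$. By (2), $s<\delta$.

Since $\widetilde X$ has a density, we can enlarge $\{U>0\}$ to a set of centers of probability exactly $\delta$, by adding those centers in $\{U\le0\}$ where $U$ is largest. They form a fraction $(\delta-s)/(1-s)\le\delta$ of $\{U\le0\}$, so they carry at most a fraction $\delta$ of $\mathbb EU_-$. Applying (2) to the enlarged set gives $\mathbb EU_+\le\delta\,\mathbb EU_-$. Hence

$$\mathbb E|U|\le\frac{1+\delta}{1-\delta}\,|\mathbb EU|\le\frac{1+\delta}{1-\delta}(e+\beta).$$

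Finally, $\Gamma\le\mathbb E|U|+e\le2(e+\beta)/(1-\delta)$. ∎

*Proof of Lemma 4.3.* Write $o_\rho(1)$ for a quantity depending only on $\alpha$ and $\rho$ that vanishes as $\rho\to0$. Put $\bar R(x)=\int R(x,y)q(y)\,dy$. The conditional density under $P_R$ is at least $q(y)/(1+\bar R(x))$. The set $\{\bar R>\sqrt\rho\}$ has $P_R$-probability at most $\sqrt\rho+\rho$. Therefore $L_\alpha(P_R)\le y_*+o_\rho(1)$.

Let $\phi_n(y)=\int\mathbb P\{y\notin\widehat C(x)\}\,dx$, with training data from $P_R$. Since $P_R\ge P_0/(1+\rho)$, coverage and efficiency give

$$\int\phi_nq\le(1+\rho)\alpha,\qquad\limsup_n\int(1-\phi_n)\le y_*+o_\rho(1).$$

The product $(\phi_n-b)(q-q(y_*))$ is nonnegative. Integrating it gives

$$2\int|\phi_n-b|\,|y-y_*|\,dy=\Big(\int\phi_nq-\alpha\Big)+q(y_*)\Big(\int(1-\phi_n)-y_*\Big).$$

The limit superior of the right side is at most $o_\rho(1)$. For every $c>0$,

$$\int|\phi_n-b|\le2c+\frac1c\int|\phi_n-b|\,|y-y_*|\,dy.$$

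Thus $\limsup_n\int|\phi_n-b|\le o_\rho(1)$. The lemma follows from $e_n(P_R)\le2\int|\phi_n-b|+\rho$. ∎

### A.6 Necessity in Theorem 3.1(a)

Suppose that $nh^d$ is bounded along a subsequence, and that the procedures are valid under exchangeability and efficient at $P_0$. Draw $n+1$ points from $P_0$. Given these points, a uniformly random ordering is an exchangeable law, so Lemma 4.2 applies to it.

Averaging over the points recovers $P_0^{n+1}$. Hence $\mathbb Ee=e_n(P_0)\to0$ by Lemma 4.3, and $\mathbb E\beta\to0$. For the law given the points,

$$\Gamma=\frac1{n+1}\int\Big|\sum_i(b(Y_i)-\alpha)H_h(X_i,z)\Big|\,dz.$$

Given the features, the summands are independent and centered. By Jensen's inequality, the expected absolute sum is at least $2\alpha(1-\alpha)\max_iH_h(X_i,z)$.

Choose $c>0$ and a bounded set $S$ of positive measure on which $K\ge c$. For small $h$ and $z\in[1/4,3/4]^d$, some $X_i$ lies in $z-hS$ with probability at least $v/(1+v)$, where $v=(n+1)h^d|S|$. Consequently,

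$$\mathbb E\Gamma\ge\frac{2\alpha(1-\alpha)\,2^{-d}c\,|S|}{1+v}.$$

This is bounded away from zero along the subsequence, contradicting Lemma 4.2. Since $P_0$ belongs to every class $\mathcal Q$, necessity follows. ∎

### A.7 Necessity in Theorem 3.1(c)

Divide $[0,1]^d$ into $M=k^d$ equal cubes. For uniform $X$, the probability that $X+h\xi$ leaves the cube containing $X$ is at most

$$\tau=\mathbb E\min(1,kh\|\xi\|_1).\tag{5}$$

Suppose that $n^2h^d$ is bounded along a subsequence. Take $k=\lfloor c/h\rfloor$, where $c>0$ is fixed and so small that $\tau\le\alpha(1-\alpha)/4$. Then $n^2/M$ is bounded.

Assign independent fair signs $s_j$ to the cubes. Let $s(x)$ be the sign of the cube containing $x$, and zero outside $[0,1]^d$. Let $Q_s$ have density $1+s(x)(b(y)-\alpha)$ with respect to $P_0$. Under $Q_s^{n+1}$ the features are uniform, and

$$\Gamma\ge\mathbb E[(b(Y_{n+1})-\alpha)s(\widetilde X)]\ge\alpha(1-\alpha)-2\tau\ge\frac{\alpha(1-\alpha)}2.$$

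Also $\beta\le|\bar s|$, where $\bar s=M^{-1}\sum_js_j$. For valid procedures, Lemma 4.2 shows that $\mathbb E_s\,e_n(Q_s)$ is eventually bounded away from zero.

Let $\mathcal L$ be the likelihood ratio of $\mathbb E_sQ_s^{n+1}$ to $P_0^{n+1}$. With an independent copy $s'$ of the signs, the usual second-moment calculation [9] gives

$$\mathbb E_0\mathcal L^2=\mathbb E\Big(1+\frac{\alpha(1-\alpha)}M\sum_js_js_j'\Big)^{n+1}\le\exp\Big(\frac{(n+1)^2}{2M}\Big)=O(1).$$

By the Cauchy–Schwarz inequality, $\mathbb E_s\,e_n(Q_s)\le(e_n(P_0)\,\mathbb E_0\mathcal L^2)^{1/2}$. Hence $e_n(P_0)\not\to0$, and Lemma 4.3 rules out efficiency at $P_0\in\mathcal P_\infty$. ∎

### A.8 Necessity in Theorem 3.1(b)

Fix $p\in[1,2)$. The next lemma shows that an addition which is small in $L^p$ can imitate a perturbation of constant size.

**Lemma A.1.** *Let $\ell\ge1$ be an integer, and let $\lambda,\Delta>0$ satisfy $\rho:=\lambda\ell^2/\Delta\le1/32$. Let $\epsilon\ge32\rho^{2-p}$. There are random variables $W,W'\in[0,\Delta/\lambda]$ with the same first $\ell$ moments, and a fair sign $s$, such that*

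$$W\ge1,\qquad\mathbb E(W-1)^p\le\epsilon,\qquad\mathbb E|W'-1-s|\le2\epsilon.$$

*Proof.* For a polynomial $f$ of degree at most $2\ell$, Markov's polynomial inequality gives

$$\sup_{[0,\Delta]}|f'|\le\frac{8\ell^2}\Delta\sup_{[0,\Delta]}|f|.$$

So $f$ varies by at most $16\rho\sup_{[0,\Delta]}|f|$ on $[0,2\lambda]$. Since $16\rho\le1/2$, its supremum on $[0,\Delta]$ is at most twice that on $[2\lambda,\Delta]$. Hence

$$|f(2\lambda)-f(0)|\le32\rho\sup_{[2\lambda,\Delta]}|f|.\tag{6}$$

The Fejér polynomial $\Phi$, of degree $\ell-1$, is defined by

$$\Phi(\Delta\sin^2\vartheta)=\frac{\sin^2(\ell\vartheta)}{\ell^2\sin^2\vartheta}.$$

It satisfies $\Phi(0)=1$ and $0\le\Phi(x)\le\min\{1,\lambda/(\rho x)\}$ on $(0,\Delta]$.

Let $f$ have degree less than $\ell$, with $|f(x)|\le(x/\lambda-1)^{p-1}$ on $[2\lambda,\Delta]$. Then $|f(2\lambda)|\le1$, and $|f\Phi|\le\rho^{1-p}$ on that interval. Applying (6) to $f\Phi$ and to $\Phi$ gives

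$$|f(2\lambda)-f(0)|\le32\rho^{2-p}+32\rho\le2\epsilon.$$

By the Hahn–Banach and Riesz representation theorems, there is a signed measure $\chi$ on $[2\lambda,\Delta]$ with $\int(x/\lambda-1)^{p-1}d|\chi|\le2\epsilon$ such that $f(2\lambda)-f(0)=\int f\,d\chi$ for all $f$ of degree less than $\ell$.

Put $\sigma(dx)=\lambda\,\chi(dx)/(2(x-\lambda))$. Since $x/\lambda-1\ge1$ on its support,

$$\int(x/\lambda-1)^i\,d|\sigma|\le\epsilon\qquad\text{for }i\in\{0,1,p\}.\tag{7}$$

Any polynomial $G$ of degree at most $\ell$ can be written as $G(x)=G(\lambda)+(x-\lambda)f(x)$. Therefore

$$\frac{G(0)+G(2\lambda)}2-G(\lambda)=\int\big(G(x)-G(\lambda)\big)\,\sigma(dx).\tag{8}$$

Let $\sigma_\pm$ be the positive and negative parts of $\sigma$, with masses $c_\pm$. Give $\lambda W$ and $\lambda W'$ the respective laws

$$\frac{(1+c_-)\delta_\lambda+\sigma_+}{1+c_++c_-}\qquad\text{and}\qquad\frac{\frac12(\delta_0+\delta_{2\lambda})+\sigma_-+c_+\delta_\lambda}{1+c_++c_-}.$$

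Their first $\ell$ moments agree by (8). Couple $W'$ with a fair sign so that $W'=1+s$ on the first component of its law. The remaining bounds follow from (7). ∎

Suppose now that $nh^d\log n\to0$ along a subsequence, and that the procedures are valid for i.i.d. data. Put $c_*=(1-\delta)\alpha(1-\alpha)/8$. Choose $\rho_0>0$ with $g(\rho_0)<c_*$ and $2\rho_0/(1-\alpha)\le c_*/4$. Let

$$\mathcal R=\{R\in L^p(P_0):R\ge0,\ \|R\|_p<\rho_0\}.$$

**Claim.** For every $n_0$, the set $O_{n_0}=\{R\in\mathcal R:e_n(P_R)>c_*\text{ for some }n\ge n_0\}$ is dense in $\mathcal R$.

*Step 1: two random distributions.* Fix $R\in\mathcal R$. Take $\epsilon>0$ with $4\epsilon/(1-\alpha)\le c_*/4$ and $\sqrt\epsilon<c_*$. For a constant $\kappa$ and large $n$ in the subsequence, set

$$k=\lceil(\kappa n\log n)^{1/d}\rceil,\quad M=k^d,\quad\Lambda=\frac{2(n+1)}{1-\alpha},\quad\lambda=\frac{\Lambda\alpha}M,\quad\ell=\lceil2\log n\rceil,\quad\Delta=\frac\ell{20}.$$

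Then $\rho=20\lambda\ell=O(1/\kappa)$ uniformly in $n$. Fix $\kappa$ so large that Lemma A.1 applies with our $\epsilon$.

Assign independent copies of $(W,W',s)$ to the $M$ cubes, and regard them as functions of $x$. Define the nonnegative measures

$$\nu=\big(1+R+(W-1)b\big)P_0,\qquad\nu'=\big(1+R+(W'-1)b\big)P_0.$$

Both have mass at least $1-\alpha$. Let $Q$ and $Q'$ be their normalizations. Then $Q=P_{R'}$ with $R'=R+(W-1)b\ge0$.

*Step 2: the two mixtures are indistinguishable.* A Poisson process with intensity $\Lambda\nu$ is a union of independent parts. One has intensity $\Lambda(1-b+R)P_0$. For each cube $j$, another consists of $\mathrm{Poisson}(\lambda W_j)$ points from a fixed distribution. The same holds for $\nu'$, with $W'_j$ in place of $W_j$.

Expand $e^{-x}x^i/i!$ in powers of $x$ and use the matching moments. The total variation distance between the two mixed counts in one cube is at most

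$$\sum_{i>\ell}\frac{(2\Delta)^i}{i!}\le\sum_{i>\ell}\Big(\frac{\exp(1)}{10}\Big)^i\le\exp(-\ell)\le n^{-2}.$$

The two mixed processes are therefore at distance at most $M/n^2\to0$.

Given $\nu$ or $\nu'$, the total count is Poisson with mean at least $2(n+1)$. It is thus at least $n+1$ with probability tending to one, uniformly. Selecting $n+1$ points at random then gives an i.i.d. sample from $Q$ or $Q'$. Hence

$$\mathbb E\,e_n(Q)-\mathbb E\,e_n(Q')\to0.\tag{9}$$

*Step 3: validity forces disagreement under $Q'$.* Let $Q^s$ be the normalization of $(1+sb)P_0$, a measure of mass $1+\alpha\bar s\ge1-\alpha$. By Lemma A.1,

$$\mathbb E\|Q'-Q^s\|_1\le\frac{2(\rho_0+2\epsilon)}{1-\alpha}\le\frac{c_*}2.$$

We have $\int(b-\alpha)s\,(1+sb)\,dP_0=\alpha(1-\alpha)$ and $1+sb\le2$. With $\tau$ as in (5), it follows that under $Q^s$,

$$\Gamma\ge\frac{\alpha(1-\alpha)-4\tau}{1+\alpha\bar s},\qquad\beta\le|\bar s|.$$

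Here $\bar s\to0$ in probability, and $\tau\to0$ because $kh\to0$. Both $\Gamma$ and $\beta$ are $1$-Lipschitz in the $L^1$ distance between laws of one sample. Lemma 4.2 gives

$$\mathbb E\,e_n(Q')\ge4c_*-c_*-o(1).$$

*Step 4: choosing a realization.* By (9), $\mathbb E\,e_n(P_{R'})\ge2c_*$ for large $n$ in the subsequence. Also $\mathbb E\|R'-R\|_p^p\le\epsilon$, so $\|R'-R\|_p^p>\sqrt\epsilon$ has probability at most $\sqrt\epsilon<c_*$. Since $e_n\le1$, some realization satisfies both $e_n(P_{R'})>c_*$ and $\|R'-R\|_p^p\le\sqrt\epsilon$. As $\epsilon$ can be arbitrarily small, the claim follows.

For fixed $n$, the map $R\mapsto e_n(P_R)$ is continuous, so each $O_{n_0}$ is open. The space $\mathcal R$ is an open subset of the complete cone of nonnegative $L^p$ functions. By Baire's theorem, some $R$ lies in every $O_{n_0}$. For this fixed $R$,

$$\limsup_ne_n(P_R)\ge c_*>g(\rho_0).$$

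Lemma 4.3 rules out efficiency at $P_R$. Its feature density is proportional to $1+\bar R$, which lies in $L^p$ by Jensen's inequality. Thus $P_R\in\mathcal P_p\subset\mathcal P$. This completes the proof of Theorem 3.1. ∎

### A.9 Proofs of Theorems 5.1 and 5.2

*Proof of Theorem 5.1.* We adapt the resampling argument of [1]. Draw a pool of $v$ independent points from $P$.

- Under exchangeability, take $v=n+1$ and order the pool at random.
- For i.i.d. data, take $n^2\ll v\ll h^{-d}$ and sample $n+1$ times with replacement.

Given the pool, the resulting law is admissible. Averaged over the pool, it equals $P^{n+1}$ in the first case. In the second case it is within total variation distance $(n+1)^2/v\to0$ of $P^{n+1}$.

Choose $r_n\to\infty$ with $v(r_nh)^d\to0$. Fix $\delta'\in(\delta,1)$ and a set $B$ of pairs $(x,y)$ with $P(B)=\delta'$. Let $A$ be the union of the closed balls of radius $r_nh$ around the features of the pool points in $B$.

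The events $\{\widetilde X\in A\}$ and $\{Z_{n+1}\in B\}$ coincide unless $\|\xi\|_2>r_n$ or another pool feature lies within $2r_nh$ of $X_{n+1}$. The latter event has probability at most

$$\mathbb E\min\{1,\ vP_X(\mathrm{Ball}(X,2r_nh))\},$$

which tends to zero by Lebesgue differentiation and dominated convergence. The fraction of the pool in $B$ is $\delta'+o_{\mathbb P}(1)$. Hence, with probability tending to one, (2) applies to $A$ under the law given the pool. Averaging gives, uniformly in $B$,

$$\int_B\phi_n\,dP\le\alpha\delta'+o(1),\qquad\text{where }\phi_n(x,y)=\mathbb P\{y\notin\widehat C(x)\}.$$

Since $P$ is nonatomic, every set of probability $\delta$ lies in one of probability $\delta'$. Letting $\delta'\downarrow\delta$ gives $\sup_{P(B)=\delta}\int_B\phi_n\,dP\le\alpha\delta+o(1)$. Multiply $\phi_n$ by a factor $1-o(1)$ so that this supremum is at most $\alpha\delta$. This changes the length $\mathbb E\int(1-\phi_n(X,y))\,dy$ by $o(1)$.

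Take a set of probability $\delta$ on which $\phi_n$ is largest, with cutoff value $c$. Then $\delta c+\mathbb E(\phi_n-c)_+\le\alpha\delta$, so $c\le\alpha$. Put

$$s=\frac{\alpha-c}{1-c}\in[0,\alpha],\qquad\tilde\phi=\frac{(\phi_n-c)_+}{1-c}.$$

The function $\tilde\phi$ is the exclusion probability of a randomized band with marginal miscoverage at most $s\delta$. Moreover,

$$1-\phi_n\ge(1-c)(1-\tilde\phi)=\frac{1-\alpha}{1-s}(1-\tilde\phi).$$

Integrating proves the theorem. ∎

*Proof of Theorem 5.2.* For (a), use the i.i.d. pool above with $n^2\ll v\le\mathrm{VC}_{\rm a.e.}(\mathcal G_n)$. Its features are almost surely shattered, so some $G\in\mathcal G_n$ selects exactly the pool points in $B$. Use $\{X_{n+1}\in G\}$ in place of $\{\widetilde X\in A\}$. The rest of the proof is unchanged.

For (b), run Algorithm 1 with $M=\lceil n\sqrt{v_n}\rceil$ equal cells for every $k$, and with $\gamma_*=(M/n^2)^{1/4}\to0$. Accept $k$ if

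$$B_2\le(\delta\eta_k)^2\qquad\text{and}\qquad\sqrt{2v_n}\,J/m\le\delta\eta_k.$$

Each $G\in\mathcal G_n$ consists of whole cells and parts of at most $2v_n$ further cells. Those further cells have total probability at most $(2v_n\sum_jp_j^2)^{1/2}$. On the event of Proposition 3.3(a), acceptance therefore implies $\mathbb E[w(Z)\mathbb 1\{X\in G\}]\le2\delta\eta_k$. Validity follows as in Section A.3.

For fixed $k$ and $P\in\mathcal P_2$, the argument of that section gives $\mathbb E|B_2|\to0$. In addition,

$$\frac{\sqrt{v_n}\,\mathbb EJ}m=O\Big(\sqrt{v_n/M}+\frac{\sqrt{v_n}}{n\gamma_*}\Big)\to0,$$

because $v_n/M\le\sqrt{v_n}/n\le\gamma_*^4$. Each fixed $k$ is thus accepted with probability tending to one, and efficiency follows. ∎

## References

[1] R. F. Barber, E. J. Candès, A. Ramdas and R. J. Tibshirani. The limits of distribution-free conditional predictive inference. *Information and Inference*, 2021.

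[2] C. Canonne, A. Jain, G. Kamath and J. Li. The price of tolerance in distribution testing. *COLT*, 2022.

[3] S.-O. Chan, I. Diakonikolas, G. Valiant and P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA*, 2014.

[4] A. Conrad, R. Isaev, D. Belomestny, E. Moulines and S. Samsonov. Beyond marginal validity: finite-sample guarantees for localized conformal prediction. arXiv:2608.06206, 2026.

[5] I. Gibbs, J. Cherian and E. J. Candès. Conformal prediction with conditional guarantees. *JRSS B*, 2025.

[6] L. Guan. Conformal prediction with localization. arXiv:1908.08558, 2019. See also: Localized conformal prediction: a generalized inference framework for conformal prediction. *Biometrika*, 2023.

[7] L. Györfi and M. Kohler. Nonparametric estimation of conditional distributions. *IEEE Transactions on Information Theory*, 2007.

[8] R. Hore and R. F. Barber. Conformal prediction with local weights: randomization enables robust guarantees. *JRSS B*, 2025.

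[9] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[10] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[11] D. Lee, X. Huang, H. Hassani and E. Dobriban. T-Cal: an optimal test for the calibration of predictive models. *JMLR*, 2023.

[12] Y. Lee and R. F. Barber. Distribution-free inference for regression: discrete, continuous, and in between. *NeurIPS*, 2021.

[13] J. Lei and L. Wasserman. Distribution-free prediction bands for non-parametric regression. *JRSS B*, 2014.

[14] I. Nouretdinov, V. V'yugin and A. Gammerman. Transductive confidence machine is universal. *ALT*, 2003.

[15] A. Orlitsky, A. T. Suresh and Y. Wu. Optimal prediction of the number of unseen species. *PNAS*, 2016.

[16] R. J. Tibshirani, R. F. Barber, E. J. Candès and A. Ramdas. Conformal prediction under covariate shift. *NeurIPS*, 2019.

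[17] R. J. Tibshirani, R. F. Barber and A. Ramdas. Conformal prediction through the lens of hypothesis testing: universality, impossibility, and optimality. arXiv:2608.27310, 2026.

[18] G. Valiant and P. Valiant. The power of linear estimators. *FOCS*, 2011.

[19] V. Vovk. Conditional validity of inductive conformal predictors. *ACML*, 2012.

[20] V. Vovk. Randomness, exchangeability, and conformal prediction. arXiv:2501.11689, 2025.

[21] V. Vovk, A. Gammerman and G. Shafer. *Algorithmic Learning in a Random World*. Springer, 2005.

[22] Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Transactions on Information Theory*, 2016.
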